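\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{\bf Tight Violation Bounds for Ranking with Fairness Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fair ranking places $n$ out of $m$ items in order so as to maximize a linear value, subject to bounds, for every $k$, on how many of the top $k$ items may have each sensitive property.
For items with up to $\Delta$ properties, Celis, Straszak and Vishnoi gave a $(\Delta+2)$-approximation algorithm. It handles only upper bounds, may exceed them by a factor of $2$, and assumes an abundance of items.
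We give two algorithms that attain $1-\eps$ times the optimal value on every feasible instance with non-negative values.
The first meets all lower and upper bounds up to a factor of $1\pm\eps$ and an additive $O_\eps(\log\Delta)$.
The second meets all upper bounds up to a factor of $O_\eps(\log\Delta/\log\log\Delta)$, with no additive term.
Neither violation depends on the number of items, positions or properties, and matching $\NP$-hardness results show that both have the optimal dependence on $\Delta$.
We also show that the factor $2$ of the earlier algorithm cannot be lowered under its hypotheses, which answers a question of its authors.
Our algorithms view a fractional ranking as a family of intervals and exploit a decomposition of this family into layers.
\end{abstract}

\section{Introduction}

Search engines, news feeds and hiring platforms show their users a short ordered list drawn from a large pool. If the list is chosen by value alone, its top can be dominated by a single gender, ethnicity or viewpoint. Celis, Straszak and Vishnoi~\cite{CSV18} proposed to control this by explicit constraints: for each sensitive \emph{property} and each $k$, the user bounds the number of items with that property among the top $k$. The task is to find the most valuable ranking that obeys these bounds.

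The difficulty is governed by $\Delta$, the largest number of properties of one item. For $\Delta=1$ and the usual ranking metrics the problem is polynomially solvable, while for $\Delta\ge3$ even feasibility is $\NP$-hard~\cite{CSV18}. For general $\Delta$, the main algorithmic result of~\cite{CSV18} finds, in linear time, a ranking with a $1/(\Delta+2)$ fraction of the optimal value. It does not handle lower bounds. It may double the upper bounds, so a requirement such as ``at most half of every prefix'' is lost entirely. It also assumes that at each position many items are safe to use, whatever was ranked before. The authors ask whether the doubling can be avoided.

Later results do not settle this. The first phase of the algorithm in~\cite{CSV18} optimizes over a $(\Delta+2)$-matchoid. For large constant $\Delta$, the recent matchoid algorithm of Hajiaghayi and Mittal~\cite{HM26} therefore improves the ratio to $(1/4+o(1))\Delta$, but it leaves the three limitations in place. Mehrotra and Vishnoi~\cite{MV22}, who work in a more general model with noisy properties, round a linear program by the method of~\cite{CVZ11}. Their result concerns upper bounds, and its relative violation scales as $\log(np)/\sqrt U$, where $p$ is the number of properties and $U$ is the smallest bound at the given position. This is strong for very large bounds, but it deteriorates with the size of the instance even when $\Delta$ is constant.

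We determine, as a function of $\Delta$, how much violation is needed to get almost all of the optimal value. Our algorithms need no abundance of items, and one of them also handles lower bounds.

\section{Our Model}

We use the model of~\cite{CSV18}. There are $m$ items, $n\le m$ positions, values $W_{ij}\ge0$, and properties $P_1,\dots,P_p\subseteq[m]$. Item $i$ has \emph{type} $T_i=\{\ell:i\in P_\ell\}$, and $\Delta\geq1$ is an upper bound on all $|T_i|$. A \emph{ranking} is a matrix $x\in\{0,1\}^{m\times n}$ with column sums $1$ and row sums at most $1$. For any matrix $x$ we write
\[
W(x):=\sum_{i,j}W_{ij}x_{ij},\qquad N_{k\ell}(x):=\sum_{i\in P_\ell}\sum_{j\le k}x_{ij}.
\]
Given non-negative integers $L_{k\ell},U_{k\ell}$, the \emph{constrained ranking maximization problem (LU)} asks for a ranking that maximizes $W(x)$ subject to
\[
L_{k\ell}\le N_{k\ell}(x)\le U_{k\ell}\qquad\text{for all }k\in[n],\ \ell\in[p].
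\]
Variant (U) has no lower bounds. We denote the optimal value by $\OPT$, and the value of the relaxation $x\in[0,1]^{m\times n}$ by $\LP\ge\OPT$. A ranking is \emph{$a$-approximate} if its value is at least $\OPT/a$. It has \emph{violation factor $c$} if $N_{k\ell}(x)\le cU_{k\ell}$ for all $k,\ell$.

Two further conditions from~\cite{CSV18} appear only in our hardness results. Values are \emph{Monge} if $W_{ij}$ is non-increasing in $i$ and in $j$, and $W_{ij}+W_{i'j'}\ge W_{ij'}+W_{i'j}$ for $i<i'$, $j<j'$. The \emph{abundance} condition says, with $U_{0\ell}=0$, that
\begin{equation}\label{eq:abundance}
\text{for every $k$, at least $n$ items $i$ have }T_i\subseteq\{\ell:U_{k\ell}\ge U_{k-1,\ell}+1\}.
\end{equation}
In these terms, Theorem 3.4 of~\cite{CSV18} gives a $(\Delta+2)$-approximate ranking with violation factor $2$ for variant (U) under~\eqref{eq:abundance}.

\section{Our Results}

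Both algorithms take a parameter $\eps\in(0,1)$ and work whenever the relaxation is feasible, in particular on every feasible instance. They are randomized and run in expected time polynomial in the input size and $1/\eps$. Their output always has the stated guarantees.

\begin{theorem}[Algorithm for lower and upper bounds]\label{thm:LU}
For the constrained ranking maximization problem (LU) one can find a ranking $x$ with $W(x)\ge(1-\eps)\LP$ and
\[
(1-\eps)L_{k\ell}-\beta\ \le\ N_{k\ell}(x)\ \le\ (1+\eps)U_{k\ell}+\beta\qquad\text{for all }k,\ell,
\]
where $\beta=O\big(\eps^{-7}\log(2\Delta/\eps)\big)$.
\end{theorem}

\noindent
Thus every bound larger than $\beta/\eps$ is met within a factor of $1\pm2\eps$. This includes the large bounds for which~\cite{CSV18} asked for an improvement. For small bounds one may prefer a purely multiplicative guarantee, which in particular respects every bound equal to zero.

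\begin{theorem}[Algorithm with multiplicative violation]\label{thm:U}
For the constrained ranking maximization problem (U) with $\Delta\ge16$ one can find a ranking $x$ with $W(x)\ge(1-\eps)\LP$ and violation factor
\[
O\Big(\frac{\log\Delta}{\log\log\Delta}+\eps^{-6}\Big).
\]
\end{theorem}

\noindent
Since $\Delta$ is only an upper bound, the theorem also covers items with fewer than $16$ properties. For small bounds our violations can exceed the factor $2$ of~\cite{CSV18}. The next theorem shows that this is unavoidable.

\begin{theorem}[Hardness results]\label{thm:hard}
For all constants $a,A\ge1$ there is $\kappa>0$ such that each of the following is $\NP$-hard to find on feasible instances of variant (U). In parts 1--3, $\Delta$ is any sufficiently large constant.
\begin{enumerate}
\item An $a$-approximate ranking with $N_{k\ell}(x)\le A\,U_{k\ell}+\kappa\log\Delta$ for all $k,\ell$.
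\item An $a$-approximate ranking with violation factor $\kappa\log\Delta/\log\log\Delta$.
\item A $\Delta^{\kappa}$-approximate ranking with violation factor $A$.
\item A ranking with any finite approximation ratio and violation factor less than $2$, for $\Delta=4$.
\item A ranking of value at least $\OPT$ with violation factor $A$, for $\Delta=1$.
\end{enumerate}
Parts 1--4 hold even for Monge values and under condition~\eqref{eq:abundance}.
\end{theorem}

\noindent
By parts 1 and 2, for each fixed $\eps$ the violations in Theorems~\ref{thm:LU} and~\ref{thm:U} are optimal up to constant factors, unless $\NP\subseteq\mathbf{BPP}$. By part 3, no constant violation factor allows a ratio independent of $\Delta$. Part 4 shows that under the hypotheses of~\cite{CSV18} the factor $2$ cannot be lowered for all bounds at once. By part 5, the loss of $\eps$ in value is necessary for general values.

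\section{Other Related Work}

Fair rankings have also been studied under block constraints on laminar groups~\cite{GMDL23}, and under the Kendall tau distance with matroid constraints on prefixes~\cite{AY26}. These structures do not allow arbitrary overlaps between properties.

The closest general results round column-sparse programs with the Lov\'asz Local Lemma~\cite{Sri06,HS19}. There one chooses a value for each variable independently, and the violation depends only on the number of constraints containing a variable. Two things prevent a direct application to rankings. An entry $x_{ij}$ occurs in up to $\Delta n$ constraints, and both the rows and the columns of $x$ carry constraints that must hold exactly. Rounding methods for matchings~\cite{AFK96,CVZ11} obtain concentration by leaving a small fraction of the vertices unmatched. The difficulty for us is to fill the resulting gaps without harming any prefix.

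We use several known ideas. Rounding one binary digit at a time is from~\cite{LSV86}, and cutting long alternating cycles into short paths is from~\cite{AFK96}. Admitting an object only when a sum of exponential weights is small is from~\cite{AAP93}. Sampling followed by deletions is used for sparse packing in~\cite{BKNS10}. Our main reduction puts a constraint on every small set of mutually inconsistent items, in the spirit of~\cite{CK04}.

\subsection*{Organization of the rest of the paper}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} sets up the common tools. Theorems~\ref{thm:LU}, \ref{thm:U} and~\ref{thm:hard} are proved in Sections~\ref{sec:LU}, \ref{sec:U} and~\ref{sec:hard}. Section~\ref{sec:discussion} lists what remains open.

\section{Proof Overviews}\label{sec:overview}

\parag{Overview of the proof of Theorem~\ref{thm:LU}.}
We turn the fractional optimum into a regular bipartite multigraph and repeatedly halve its degree. In one step the edges of each item are paired, and every pair should keep its earlier or its later edge. We make these choices along alternating cycles that are cut at random places. The pairs at the cuts have no position and leave gaps behind.

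Since these pairs are few in every property, they can safely be placed late. They cannot safely be placed early. So for every $k$ we need enough pairs that are willing to go into the top $k$. Random choices fail to provide this for some $k$. We repair the failures by a rule that views each pair as the interval between its two positions, and lets shorter intervals make up for longer ones.

One long interval may trigger the repair of arbitrarily many short ones, so the dependencies are unbounded. The key step is Lemma~\ref{lem:sparse}. It shows that, once each constraint ignores a few of its intervals, every interval influences boundedly many constraints. The Local Lemma then applies.

\parag{Overview of the proof of Theorem~\ref{thm:U}.}
We choose a \emph{release time} for each item, such that few items of any property are released by any time. We then output the best ranking that places no item before its release time. An item is released once a small constant fraction of it is ranked in the fractional optimum. A random sample of earlier releases secures the value. A deterministic set of earlier releases ensures that all positions can be filled. This set is chosen among intervals, from long to short, using exponential weights.

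\parag{Overview of the proof of Theorem~\ref{thm:hard}.}
Parts 1--3 come from one reduction from Label Cover, in which a set of items with small violation yields short lists of labels. For part 4 we chain the positions together, so that the last one has positive value only if all of them encode a three-dimensional matching. For part 5 we spread the properties of an item around an alternating cycle.

\section{Multigraphs and Layers of Intervals}\label{sec:prelim}

Let $x^\star$ be an optimal solution of the relaxation. Add $m-n$ positions of value $0$ at the end, and spread the unused part of each item evenly over them. Then $x^\star$ is doubly stochastic. Let $M\ge m^2$ be a power of two. By the integrality of the transportation polytope, we can find an integer matrix $H$ with row and column sums $M$, with $\lfloor Mx^\star_{ij}\rfloor\le H_{ij}\le\lceil Mx^\star_{ij}\rceil$, and with $W(H)\ge M\cdot W(x^\star)$. Hence
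\begin{equation}\label{eq:H}
W(H)\ge M\cdot\LP,\qquad \big|N_{k\ell}(H)/M-N_{k\ell}(x^\star)\big|\le1,\qquad N_{k\ell}(H)=0\ \text{ if }U_{k\ell}=0 .
\end{equation}
We regard $H$ as an $M$-regular bipartite multigraph between items and positions. The first $n$ positions of any perfect matching form a ranking of the same value. The \emph{list} of property $\ell$ consists of all edges whose item is in $P_\ell$, sorted by position with ties broken arbitrarily.

An \emph{interval} is a non-empty set of consecutive integers. A \emph{minimal cover} of a family of intervals is an inclusion-minimal subfamily with the same union. Among intervals with a common point, two always cover the union of all. Consequently a minimal cover contains each point at most twice.

We split a finite multiset of intervals into \emph{layers} $1,2,\dots$ as follows. Consider the remaining intervals that are not properly contained in another remaining interval. A minimal cover of these is the next layer, and it is removed. Each layer has the same union as all the intervals that remained when it was formed.

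\begin{lemma}\label{lem:layers}
The layers have the following properties.
\begin{enumerate}
\item[(a)] A point $k$ is covered by exactly the layers $1,\dots,\lambda(k)$ for some $\lambda(k)\geq0$, once or twice by each.
\item[(b)] No interval properly contains an interval of an earlier layer.
\item[(c)] Let $\mathcal F$ be a family of intervals from layers earlier than that of an interval $J$, covering each point at most twice. Then $J$ meets at most four members of $\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are immediate from the construction. By (b), a member of $\mathcal F$ that meets $J$ contains its first or its last point. This gives (c).
\end{proof}

Given an integer $B$, \emph{band} $b$ consists of the layers $(b-1)B+1,\dots,bB$. It is \emph{full at $k$} if $bB\le\lambda(k)$. A band has at most $2B$ intervals through $k$, and at least $B$ if it is full at $k$.

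\section{An Algorithm for Lower and Upper Bounds}\label{sec:LU}

We use two known results.

\begin{fact}[\cite{GLSS15}]\label{fact:read}
Let $Y$ be a sum of $h$ indicator functions of independent random variables, where each variable affects at most $r$ of the indicators. For $a>0$, each of $\Pr[Y\ge\mathbb EY+a]$ and $\Pr[Y\le\mathbb EY-a]$ is at most $\exp(-2a^2/(rh))$.
\end{fact}

\begin{fact}[\cite{MT10}, {\cite[Theorem 2.2]{HSS11}}]\label{fact:lll}
Consider finitely many bad events determined by independent random variables, and let $0<\xi\le1/2$. Suppose that each has probability at most $\xi(1-\xi)^D$ and shares variables with at most $D$ bad events. Then the Moser--Tardos algorithm finds an assignment avoiding all of them, and its expected number of resamplings is at most the number of bad events. Moreover, any event $E$ that shares variables with at most $D$ bad events holds in the output with probability at most $(1-\xi)^{-D}\Pr[E]$.
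\end{fact}

\subsection{Reduction to halving}

\begin{lemma}[Halving]\label{lem:half}
There is a constant $K_0\ge40$ with the following property. Given an integer $K\ge K_0$ and a $2d$-regular multigraph $H$ between $m$ items and $m$ positions, one can find a $d$-regular multigraph $H'$ on the same vertices such that $W(H')\ge(1/2-4/K)W(H)$ and, for all $k,\ell$,
\[
\Big|N_{k\ell}(H')-\tfrac12N_{k\ell}(H)\Big|\le\frac6K\,N_{k\ell}(H)+O\big(K^7\log(\Delta K)\big).
\]
The expected running time is polynomial in $d$, $K$ and the input size.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LU}]
Take $H$ as in~\eqref{eq:H} with $M=2^{b_0}<2m^2$, and put $H_{b_0}=H$. For $b=b_0,\dots,1$, obtain $H_{b-1}$ from $H_b$ by Lemma~\ref{lem:half} with $K_b=\lceil K_0b^2/\eps\rceil$. Then $\sum_b12/K_b\le\eps/2$. The perfect matching $H_0$ has value at least $\prod_b(1-8/K_b)\cdot\LP\ge(1-\eps)\LP$.

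Fix $k,\ell$ and let $n_b=2^{-b}N_{k\ell}(H_b)$. The lemma gives
\[
|n_{b-1}-n_b|\le\frac{12}{K_b}\,n_b+2^{-b}\cdot O\big(K_b^7\log(\Delta K_b)\big).
\]
The last terms sum to $O(\eps^{-7}\log(2\Delta/\eps))$. Since $\prod_b(1+12/K_b)\le1+\eps$ and $\prod_b(1-12/K_b)\ge1-\eps$, the theorem follows from~\eqref{eq:H}.
\end{proof}

The rest of this section proves Lemma~\ref{lem:half}. Throughout, $B=K^4$ and $g=\lceil\kappa_0K^7\ln(\Delta K)\rceil$, where $\kappa_0$ is a large absolute constant.

\subsection{A random partial assignment}

Pair the edges at each item into $d$ \emph{tokens}, and pair the edges at each position into $d$ \emph{slots}. Any bijection from tokens to slots defines a $d$-regular multigraph $H'$, in which a token joins its item to the position of its slot. Let $s_e\le t_e$ be the positions of the two edges of token $e$, and let $I_e=\{k:s_e\le k<t_e\}$.

Tokens and slots, joined by the edges of $H$, form disjoint cycles. Orient each cycle. A cycle with fewer than $K$ tokens is \emph{short} and forms one \emph{block}. Every other cycle is \emph{long}, and we divide it into blocks of between $K$ and $2K-1$ consecutive tokens. Each block independently draws a uniformly random direction, forward or backward. Each block of a long cycle also draws a uniformly random member, which becomes \emph{loose}. The draws of one block form one random variable.

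Every token that is not loose \emph{selects} one of its two edges. On a short cycle it follows the direction of its block. On a long cycle it follows the direction of the block containing the nearest preceding loose token. Consecutive tokens that are not loose follow the same direction, so no slot receives two selected edges.

The \emph{state} of a token records whether it is loose and, if not, which edge it selects. A state depends on at most two variables, and a variable affects fewer than $4K$ states. If $\rho_e$ is the probability that $e$ is loose, then each edge of $e$ is selected with probability $(1-\rho_e)/2$. We have $\rho_e=0$ on short cycles and $1/(2K)\le\rho_e\le1/K$ on long cycles. Call $e$ \emph{ready} if it is loose or selects an edge at position $s_e$. A token on a long cycle is ready with probability at least $1/2+1/(4K)$.

Split the non-empty intervals $I_e$ of the tokens on long cycles into layers, and group these into bands of $B$ layers. We identify such tokens with their intervals. A token $f$ \emph{guards} a token $e$ of band $b$ if $f$ lies in band $b-1$ or $b-2$ and $I_f\cap I_e\neq\emptyset$. By Lemma~\ref{lem:layers}(c), $e$ has at most $4B$ guards in each of these two bands. Layers, bands and guards do not depend on the random choices.

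A band is \emph{deficient at $k$} if it is full at $k$ and fewer than half of its tokens through $k$ are ready. A token $e$ of band $b$ is \emph{forced} if band $b-1$ or $b-2$ is deficient at some $k\in I_e$. This depends only on the states of the guards of $e$.

\begin{lemma}\label{lem:forced}
Every token is forced with probability at most $1/K$.
\end{lemma}
\begin{proof}
Fix one of the two bands that precede the band of $e$. As $k$ ranges over $I_e$, the set of tokens of this band through $k$ takes at most $8B+1$ values. Each such set has $h\ge B$ members. By Fact~\ref{fact:read} with $r=4K$ and $a=h/(4K)$, fewer than half of them are ready with probability at most $\exp(-h/(32K^3))\le\exp(-K/32)$. Finally, $2(8K^4+1)\exp(-K/32)\le1/K$ when $K_0$ is large.
\end{proof}

\subsection{Filling the empty slots}

This subsection holds for every outcome of the random choices. Call a token $e$ \emph{available at $k$} if $t_e\le k$, or if $k\in I_e$ and $e$ is ready or forced. A token that is available at $k$ is available at all later positions.

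\begin{lemma}\label{lem:avail}
For every $k$, at least $dk-2B$ tokens are available at $k$.
\end{lemma}
\begin{proof}
Counting the edges in the top $k$ positions gives $dk=|\{e:t_e\le k\}|+\frac12|\{e:k\in I_e\}|$. A cycle crosses from the top $k$ positions to the rest as often as it crosses back. So on a short cycle exactly half of the tokens with $k\in I_e$ are ready.

Define the \emph{surplus} of a band as the number of its ready or forced tokens through $k$, minus half the number of all its tokens through $k$. It remains to show that the surpluses sum to at least $-2B$. Every surplus is at least $-B$. At most one band covers $k$ without being full at $k$.

Now let $b$ be a full band with negative surplus. It is deficient at $k$, so all tokens through $k$ in bands $b+1$ and $b+2$ are forced. Each of these two bands has surplus at least $B/2$ if it is full. It follows that full bands with negative surplus are at least three apart. Each is cancelled by its two successors, except for at most one that lies among the last two full bands.
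\end{proof}

Put each token that is not loose into the slot of its selected edge. Then process the positions $k=1,\dots,m$ in order, filling each empty slot at position $k$ by the first rule that applies.
\begin{enumerate}
\item If a token is available at $k$ and is not yet in the top $k$ positions, move it to this slot.
\item Put any unplaced token into this slot.
\end{enumerate}
A token moved by rule 1 is either loose and unplaced, or forced and sitting at a later position. The number of unplaced tokens always equals the number of empty slots, so the procedure ends with a bijection. Let $H'$ be the resulting multigraph.

\begin{lemma}\label{lem:place}
A token that is not loose ends at or before the position of its selected edge, and exactly there if it is not forced. For every $k$, at most $2B$ of the tokens that end in the top $k$ positions are not available at $k$.
\end{lemma}
\begin{proof}
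The first statement is clear from the rules. A token that is in the top $k$ by its own selection or by rule 1 is available at $k$. So the tokens in question were placed by rule 2. Let $k'\le k$ be the last position at which rule 2 was used. These tokens lie in the top $k'$ and are not available at $k'$. When rule 2 was used at $k'$, all tokens available at $k'$ were already in the top $k'$, and they stay there. By Lemma~\ref{lem:avail}, they leave room for at most $2B$ others.
\end{proof}

\subsection{Bounding the dependencies}

Cut the list of each property into \emph{chunks} of $g$ consecutive edges, leaving fewer than $g$ edges at the end. Let $q_C$ be the last position in chunk $C$. The \emph{clique} $G_C$ consists of the tokens $e$ on long cycles that have an edge in $C$ and satisfy $q_C\in I_e$. That edge is necessarily the one at $s_e$, so a token lies in at most $\Delta$ cliques. A clique has at most $g$ members, and at most $2B$ in any one band.

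\begin{lemma}[Sparsification]\label{lem:sparse}
In polynomial time one can declare at most $12B$ members of each clique \emph{exceptional} for that clique, so that every token guards non-exceptional members of at most $1728\Delta B^2$ cliques.
\end{lemma}
\begin{proof}
The \emph{hull} $J_f$ of a token $f$ is the union of $I_f$ and the intervals of all tokens that $f$ guards. It is an interval, and it is the union of $I_f$ and at most two of the guarded intervals. By Lemma~\ref{lem:layers}(c), it meets at most $12B$ tokens of any band that precedes the band of $f$.

Let $X$ be a set of tokens from the bands, and let $\Gamma(X)$ be the set of tokens with a guard in $X$. Call $e\in\Gamma(X)$ \emph{deep} if $I_e$ meets the hull of a member of $X$ that lies in a later band than $e$. We first show that
\begin{equation}\label{eq:deep}
\text{at most $108B|X|$ tokens are deep.}
\end{equation}

Paint the hulls of the members of $X$ on the integer line, each in its own color, in order of non-increasing band. Call $(f'',f')$ \emph{visible} if $J_{f''}$ is painted over a point that currently has the color of $f'$. Consider the maximal segments of one color, counting unpainted as a color. Painting a hull that touches $h$ segments increases their number by at most $3-h$. The number starts at $1$ and stays positive, so there are at most $3|X|$ visible pairs.

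Let $e$ be a deep token of band $b$. Choose $q\in I_e$ that lies in the hull of a member of $X$ of band greater than $b$. Among these members let $f'$ be the last to paint $q$. The token $e$ has a guard in $X$, of band $b-1$ or $b-2$, whose hull contains $q$. So $q$ is painted again, and the next token $f''$ to paint it has band in $\{b-2,b-1,b\}$. The visible pair $(f'',f')$ leaves three choices for $b$. For each choice there are at most $12B$ choices for $e$, because $I_e$ meets $J_{f'}$. This proves~\eqref{eq:deep}.

Now start with $X$ consisting of all tokens in the bands and with all cliques \emph{open}. While some clique is open, do the following.
\begin{itemize}
\item If an open clique $G$ has $|G\cap\Gamma(X)|\le12B$, declare $G\cap\Gamma(X)$ exceptional for $G$ and close $G$.
\item Otherwise, delete from $X$ a token that guards members of at most $1728\Delta B^2$ open cliques.
\end{itemize}
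We show that such a token exists in the second case, where clearly $X\ne\emptyset$. Let $G=G_C$ be open, and let $e'$ be a member of $G\cap\Gamma(X)$ in the largest band $b^\star$. It has a guard in $X$ of band at least $b^\star-2$, whose hull contains $q_C$. Hence all members of $G\cap\Gamma(X)$ in bands up to $b^\star-3$ are deep. At most $6B$ members remain, so more than half of $G\cap\Gamma(X)$ is deep. By~\eqref{eq:deep}, there are at most $216\Delta B|X|$ pairs $(G,e)$ with $G$ open and $e\in G\cap\Gamma(X)$. Each $e$ has at most $8B$ guards, so averaging over $X$ gives the required token.

Finally, suppose that $f$ guards a non-exceptional member of $G$. Then $f$ was not in $X$ when $G$ was closed. So $G$ was open when $f$ was deleted, and there are at most $1728\Delta B^2$ such cliques.
\end{proof}

\subsection{Proof of the halving lemma}

Call a chunk $C$ \emph{bad} if at least one of the following fails.
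\begin{enumerate}
\item[(i)] The number of selected edges in $C$ is between $(1/2-2/K)g$ and $(1/2+1/K)g$.
\item[(ii)] At most $2g/K$ edges of $C$ belong to loose tokens.
\item[(iii)] At most $2g/K$ non-exceptional members of $G_C$ are forced.
\end{enumerate}
A failure requires a sum of at most $g$ indicators to deviate from its mean by at least $g/K$. For (iii) this uses Lemma~\ref{lem:forced}. A variable affects fewer than $8K$ indicators in (i) and (ii). It affects fewer than $16KB$ in (iii), since a token guards at most $4B$ members of one clique. By Fact~\ref{fact:read}, $C$ is bad with probability at most $4\exp(-g/(8K^7))$.

Whether $C$ is bad depends on at most $D_1=2g(1+8B)$ variables. A token has edges in at most $2\Delta$ chunks. So, by Lemma~\ref{lem:sparse}, each variable is involved in at most $D_2=4K(2\Delta+1728\Delta B^2)$ bad events. Put $D=D_1D_2=O(\Delta K^{13}g)$ and $\xi=1/(2KD)$. Then $(1-\xi)^{-D}\le1+1/K$. For large $\kappa_0$,
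\[
4\exp\big(-g/(8K^7)\big)\le4(\Delta K)^{-\kappa_0/8}\le\frac1{4KD}\le\xi(1-\xi)^D .
\]
Fact~\ref{fact:lll} therefore gives an outcome with no bad chunk. We construct $H'$ from it.

\parag{Prefix counts.}
Fix $k,\ell$ and let $N=N_{k\ell}(H)$. The first $N$ edges in the list of $\ell$ consist of $u=\lfloor N/g\rfloor$ chunks and fewer than $g$ further edges. By (i) and Lemma~\ref{lem:place},
\[
N_{k\ell}(H')\ge(1/2-2/K)\,ug\ge(1/2-2/K)N-g .
\]
Next consider a token $e$ of an item in $P_\ell$ that is available at $k$. Either it selects one of these $N$ edges, or it is loose and owns one of them, or it is forced and $k\in I_e$. In the last case, if its edge at $s_e$ lies in one of the $u$ chunks $C$, then $s_e\le q_C\le k<t_e$, so $e\in G_C$. Using (i)--(iii), Lemma~\ref{lem:place} and $12B\le g/K$, we obtain
\[
N_{k\ell}(H')\le u\big((1/2+5/K)g+12B\big)+g+2B\le(1/2+6/K)N+2g .
\]

\parag{Value.}
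Call an edge \emph{kept} if it is selected and its token is not forced. Kept edges belong to $H'$. Under independent choices, an edge fails to be kept with probability at most $1/2+3/(2K)$, and this event depends on at most $D_1$ variables. By Fact~\ref{fact:lll}, its probability in the output is at most $(1+1/K)(1/2+3/(2K))\le1/2+3/K$.

The total value of the kept edges thus has mean at least $(1/2-3/K)W(H)$, and it never exceeds $W(H)$. So it is at least $(1/2-4/K)W(H)$ with probability at least $1/K$. We repeat the algorithm until this happens. This proves Lemma~\ref{lem:half}.\qed

\section{An Algorithm with Multiplicative Violation}\label{sec:U}

This section proves Theorem~\ref{thm:U}. Let $\delta=\eps/6$, let $\eta$ be the largest power of $1/2$ with $\eta\le\delta/11$, and put
\[
\alpha=\big\lceil\sqrt{\ln\Delta}\,\big\rceil,\qquad\gamma=64\alpha/\eta,\qquad R=\lceil4\delta^{-3}\rceil .
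\]
Take $H$ as in~\eqref{eq:H}, where $M$ is the least power of two that is at least $\max\{m^2,2\gamma,R\}$. In this section $B=\eta M$, which is a positive integer.

Let $d_i(k)$ be the number of edges of item $i$ in the top $k$ positions, and let $h_i$ be the least $k$ with $d_i(k)\ge B$. An edge between $i$ and $j$ is \emph{light} if $j<h_i$, and \emph{heavy} otherwise. To a light edge we attach the interval $\{j,\dots,h_i-1\}$. An item has fewer than $B$ light edges, and their intervals are nested. The number of light edges through $k$ is $M\mu(k)$, where
\[
\mu(k):=\frac1M\sum_{i:\,h_i>k}d_i(k).
\]
Split the light edges into layers, and group these into bands of $B$ layers.

Cut the list of each property into chunks of exactly $M$ edges, and let $q_C$ be the last position in chunk $C$. The clique $G_C$ now consists of the light edges of $C$ whose interval contains $q_C$. Each edge lies in at most $\Delta$ cliques.

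\subsection{Covering the positions}

\begin{lemma}\label{lem:cover}
In polynomial time one can find a set $F$ of light edges, belonging to distinct items, such that
\begin{enumerate}
\item[(a)] every clique contains $O(\log\Delta/\log\log\Delta+\eta^{-2})$ edges of $F$, and
\item[(b)] for every $k$, at least $\mu(k)/\delta$ edges of $F$ pass through $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each clique $G$ a weight $\omega_G$, initially $0$. Start with $F=\emptyset$ and process the bands in order, each in three steps.
\begin{enumerate}
\item Test the edges of the band one at a time. An edge $e$ is \emph{expensive} if $\sum_{G\ni e}\omega_G>\Delta$ at that moment. After the test, whatever its result, multiply $\omega_G$ by $1-\gamma/M$ for all $G\ni e$.
\item An edge is \emph{eligible} if it is not expensive and its item has no edge in $F$ yet. Add to $F$ a minimal cover of the eligible edges of the band.
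\item For each clique $G$ that contains a newly added edge, replace $\omega_G$ by $\alpha\omega_G+1$.
\end{enumerate}
A minimal cover has no two nested intervals, so the edges of $F$ belong to distinct items.

\parag{Proof of (a).}
Each band adds at most two edges of a clique $G$. The tests shrink $\omega_G$ by a total factor of at least $(1-\gamma/M)^M\ge4^{-\gamma}$. So once step 3 has been applied to $G$ a total of $h\ge1$ times, we have $\omega_G\ge\alpha^{h-1}4^{-\gamma}$ from then on. A further application requires a test at which $\omega_G\le\Delta$. Hence there are at most $2+(\ln\Delta+\gamma\ln4)/\ln\alpha$ applications. Since $\gamma\le32(\alpha^2+\eta^{-2})$, this proves (a).

\parag{Proof of (b).}
Fix $k$ with $\mu(k)>0$, and let $\nu$ be the number of edges of $F$ through $k$. All edges of the first band are eligible, so $\nu\ge1$. Since $11\eta\le\delta$, it suffices to prove $\nu\ge\mu(k)/(11\eta)$, and we may assume $\mu(k)>11\eta$. Let $r$ be the number of bands that are full at $k$. By Lemma~\ref{lem:layers}(a), $r\ge\lfloor\mu(k)/(2\eta)\rfloor\ge\mu(k)/(4\eta)$. Let $E$ be the set of edges through $k$ in these $r$ bands. We bound the number of ineligible edges in $E$.

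Testing an expensive edge decreases the total weight by more than $\gamma\Delta/M$. An added edge $f$ accounts in step 3 for an increase of at most $\sum_{G\ni f}(\alpha\omega_G+1)\le2\alpha\Delta$, because weights have not grown since $f$ was tested. Weights start at $0$ and stay non-negative. So the decrease of $\omega_G$ at tests of edges of $E$ is at most its increase before the last such test.

An increase of this kind is caused by an added edge $f$, of some band $b<r$, that shares a clique with an edge of $E$ from a later band. The intervals of these two edges meet. The edges of $E$ from bands after $b$ all contain $k$, so two of them cover the union of all. By Lemma~\ref{lem:layers}(c), at most $8$ added edges of band $b$ meet these two. The number of expensive edges in $E$ is therefore at most
\[
\frac{8r\cdot2\alpha\Delta}{\gamma\Delta/M}=\frac{rB}4 .
\]

Next suppose that $e\in E$ is ineligible because its item has an edge $f\in F$ from an earlier band. Their intervals are nested, so by Lemma~\ref{lem:layers}(b) the interval of $f$ contains that of $e$. Thus $f$ passes through $k$, and there are at most $\nu B$ such edges $e$.

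At most $\nu$ bands have an eligible edge through $k$. Each of the other full bands has at least $B$ ineligible edges in $E$. Hence $(r-\nu)B\le rB/4+\nu B$, which gives $\nu\ge3r/8\ge\mu(k)/(11\eta)$.
\end{proof}

\subsection{Securing the value}

Sample each light edge independently with probability $R/M$. Call an item or position with $h$ light edges \emph{overloaded} if more than $R(h/M+\delta)$ of them are sampled. Call a clique overloaded if more than $\tau$ of its edges are sampled. Here $\tau$ is the least integer with $\tau\ge9R^2$ and $\tau^{\tau/2}\ge\Delta/\delta$, so $\tau=O(\eps^{-6}+\log\Delta/\log\log\Delta)$. Let $S$ be the set of sampled edges whose item, position and cliques are all not overloaded.

Condition on a given edge being sampled. By Chebyshev's inequality, its item is overloaded with probability at most $R/(\delta R-1)^2\le\delta$, and the same holds for its position. Each of its cliques is overloaded with probability at most $\binom M\tau(R/M)^\tau\le(3R/\tau)^\tau\le\delta/\Delta$. So the edge lies in $S$ with conditional probability at least $1-3\delta$.

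Define a matrix $z$ by giving mass $(1-2\delta)/M$ to each heavy edge and mass $(1-2\delta)/R$ to each edge of $S$. Its row and column sums are at most $(1-2\delta)(1+\delta)\le1-\delta$. Also $\mathbb E\,W(z)\ge(1-5\delta)W(H)/M$, and always $W(z)\le W(H)$. With probability at least $\delta/M$ we therefore have
\[
W(z)\ge(1-6\delta)W(H)/M\ge(1-\eps)\LP .
\]
We repeat the sampling until this holds.

The \emph{release time} of item $i$ is the minimum of $h_i$ and the positions of its edges in $F\cup S$. Let $A_k$ be the set of items released by position $k$. The algorithm outputs a perfect matching of maximum value among those that place no item before its release time.

\parag{Existence and value.}
The matrix $z$ respects the release times. We claim that for every $k$,
\begin{equation}\label{eq:hall}
\sum_{i\in A_k}\Big(1-\sum_{j>k}z_{ij}\Big)\ \ge\ k .
\end{equation}
An item with $h_i\le k$ has only heavy edges after position $k$, so its term is at least $d_i(k)/M$. These items contribute at least $k-\mu(k)$. By Lemma~\ref{lem:cover}(b), $A_k$ contains at least $\mu(k)/\delta$ items with $h_i>k$, and each contributes at least $\delta$. This proves~\eqref{eq:hall}.

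Subtract $\sum_{i\in A_k}\sum_{j\le k}z_{ij}$ from both sides of~\eqref{eq:hall}. The result says that the unused capacity of the rows in $A_k$ is at least the unused capacity of the first $k$ columns. We can thus fill the columns in order, using released rows only. This extends $z$ to a doubly stochastic matrix that respects the release times. By Birkhoff's theorem, the output exists and has value at least $W(z)$.

\parag{Violation.}
The output $x$ satisfies $N_{k\ell}(x)\le|A_k\cap P_\ell|$. Every release time is the position of an edge of that item. So $A_k\cap P_\ell=\emptyset$ if $N_{k\ell}(H)=0$, which by~\eqref{eq:H} includes the case $U_{k\ell}=0$.

Otherwise the edges of $P_\ell$ in the top $k$ lie in the first $u=\lceil N_{k\ell}(H)/M\rceil$ chunks, and $1\le u\le U_{k\ell}+1\le2U_{k\ell}$. Let $q$ be the last position in these chunks. Position $q$ has $M$ edges, so at most $(u+1)M$ edges of $P_\ell$ lie in the top $q$. Hence at most $(u+1)/\eta$ items of $P_\ell$ have $h_i\le q$.

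Any other item of $A_k\cap P_\ell$ is released by an edge of $F\cup S$ that lies in one of the first $u$ chunks $C$. Since $q_C\le q<h_i$, this edge belongs to $G_C$. By Lemma~\ref{lem:cover}(a) and the definition of $S$,
\[
|A_k\cap P_\ell|\le\frac{u+1}\eta+u\cdot O\Big(\tau+\frac{\log\Delta}{\log\log\Delta}+\eta^{-2}\Big)=O\Big(\frac{\log\Delta}{\log\log\Delta}+\eps^{-6}\Big)\,U_{k\ell}.
\]
This proves Theorem~\ref{thm:U}.\qed

\section{Hardness Results}\label{sec:hard}

We start from the following standard form of Label Cover.

\begin{fact}[\cite{Fei98,Raz98}]\label{fact:lc}
There is $\theta>0$ such that the following is $\NP$-hard for every integer $r\ge1$. The input is a bipartite graph $(X,Y,E)$ with degree $3^r$ on $X$ and degree $5^r$ on $Y$, and a map $\pi_{uv}:[7^r]\to[2^r]$ for each edge $uv$. A labeling $\sigma$ of the vertices satisfies $uv$ if $\pi_{uv}(\sigma_u)=\sigma_v$. One has to decide whether some labeling satisfies all edges, or every labeling satisfies at most a $2^{-\theta r}$ fraction of them.
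\end{fact}

\begin{lemma}\label{lem:gap}
Fix integers $a,t\ge1$ and $c\ge2$. Given a number $n$ and items with between $1$ and $(ac)^{O(ct)}$ properties each, it is $\NP$-hard to distinguish the following cases.
\begin{itemize}
\item YES: some set of $n$ items contains at most $t$ items of each property.
\item NO: every set of at least $n/a$ items contains at least $ct$ items of some property.
\end{itemize}
The constant in the exponent is absolute.
\end{lemma}
\begin{proof}
Use Fact~\ref{fact:lc} with $r=O(\log(ac))$ such that $5^r\ge2ac$ and $2^{-\theta r}<1/(2ac^2)$. For each $u\in X$ and each label $\sigma\in[7^r]$, create $t$ items \emph{at $u$} with label $\sigma$. For a neighbor $v$ of $u$, we say that these items are \emph{near $v$} and \emph{project} to $\pi_{uv}(\sigma)$. Let $n=t|X|$. There are two kinds of properties.
\begin{itemize}
\item For each $u\in X$, the set of all items at $u$.
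\item For each $v\in Y$, every set of $ct$ items near $v$ in which at most $t$ items project to any one label.
\end{itemize}
An item has at most $1+3^r\binom{35^rt}{ct}=2^{O(rct)}$ properties.

If $\sigma$ satisfies all edges, take the $t$ items with label $\sigma_u$ at each $u$. The chosen items near $v$ all project to $\sigma_v$, so we are in the YES case.

Conversely, suppose that a set $S$ of at least $n/a$ items has fewer than $ct$ items of each property. Let $n_{v,y}$ count the items of $S$ near $v$ that project to $y$. Then $\sum_y\min\{t,n_{v,y}\}<ct$, since otherwise $S$ would contain a property of the second kind. So the list $\Lambda_v=\{y:n_{v,y}\ge t\}$ has fewer than $c$ labels, and fewer than $ct$ items of $S$ near $v$ project outside it.

There are $3^r|S|\ge t|E|/a$ pairs $(i,v)$ with $i\in S$ near $v$. In at most $ct|Y|\le t|E|/(2a)$ of them, $i$ projects outside $\Lambda_v$. Give each $u$ the label of a random item of $S$ at $u$, of which there are fewer than $ct$. Give each $v$ a random label from $\Lambda_v$. If there is nothing to choose from, use any label. The expected number of satisfied edges is at least
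\[
\frac{t|E|}{2a}\cdot\frac1{ct\cdot c}=\frac{|E|}{2ac^2}>2^{-\theta r}|E| .
\]
Hence the second case of Fact~\ref{fact:lc} leads to the NO case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $a$ and $A$ are integers.

\parag{Parts 1--3.}
Take an instance from Lemma~\ref{lem:gap}, with $n$ positions and all $U_{k\ell}=t$. Give its items value $1$ at every position. Add $n$ items with no properties and value $0$. The values are Monge, the instance is feasible, and~\eqref{eq:abundance} holds. In the YES case $\OPT=n$. In the NO case, a ranking with all $N_{k\ell}(x)<ct$ has value less than $n/a$.

It remains to choose the parameters so that $(ac)^{O(ct)}\le\Delta$. For part 1, take $c=A+2$ and $t=\lceil\kappa\log\Delta\rceil$, so that $At+\kappa\log\Delta<ct$. For part 2, take $t=1$ and $c=\lfloor\kappa\log\Delta/\log\log\Delta\rfloor+1$. For part 3, take $t=1$ and $c=A+1$, and use $\lceil\Delta^\kappa\rceil$ in place of $a$. In each case the requirement holds when $\kappa$ is small and $\Delta$ is large.

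\parag{Part 4.}
We reduce from perfect three-dimensional matching~\cite{Kar72}, with triples in $[n]\times Y\times Z$ and $|Y|=|Z|=n$. Each element of $Y\cup Z$ is a property with all bounds equal to $1$. For each $j\in[n]$ there are two more properties $\phi_j$ and $\psi_j$, with bound $0$ at positions $k<j$ and bound $1$ at positions $k\ge j$.

For each $j$ create $n$ \emph{fillers} of type $\{\phi_j,\psi_j\}$. They ensure feasibility and~\eqref{eq:abundance}. For each triple $(j,y,z)$ create an item of type $\{\phi_j,\psi_{j-1},y,z\}$, omitting $\psi_0$. Triples with $j=n$ have value $1$ at every position, and all other items have value $0$. These values are Monge once the items are sorted.

All bounds are $0$ or $1$, so a ranking with violation factor less than $2$ is feasible. By induction, position $j$ of a feasible ranking holds an item with property $\phi_j$. If this item is a triple and $j>1$, then $\psi_{j-1}$ prevents position $j-1$ from holding a filler. A feasible ranking of positive value therefore consists of $n$ disjoint triples. Conversely, a perfect matching gives a feasible ranking of value $1$. So any finite approximation ratio decides whether a perfect matching exists.

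\parag{Part 5.}
Take an instance from Lemma~\ref{lem:gap} with $a=t=1$ and $c=A+1$. Let it have $m_0$ items and target $n_0$. For each of its items, with properties $\ell_1,\dots,\ell_r$, create the following cycle. There are items $u_1,\dots,u_r$, where $u_h$ has the single property $\ell_h$, and items $v_1,\dots,v_r$ with no property. There are \emph{upper} positions $j_1,\dots,j_r$ and \emph{lower} positions $j'_1,\dots,j'_r$. The cycle is the union of the two matchings
\[
\text{on}=\{u_hj_h,\ v_hj'_h:h\in[r]\},\qquad\text{off}=\{v_hj_h,\ u_{h+1}j'_h:h\in[r]\},\qquad u_{r+1}:=u_1 .
\]
Pairs on a cycle have value $1$, except that $u_1j_1$ has value $1+1/(2m_0)$. All other pairs have value $0$.

Let $n$ be the total number of positions, and put all upper positions before all lower ones. The only constraints are $U_{k\ell}=1$ for all $\ell$, where $k$ is the last upper position. Switching every cycle off gives a feasible ranking, and $\Delta=1$.

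A ranking that uses a pair outside the cycles has value less than $n$. So a ranking has value at least $n+n_0/(2m_0)$ exactly when it uses only pairs on cycles and at least $n_0$ cycles are on. In the YES case some feasible ranking does this. In the NO case every such ranking has $N_{k\ell}(x)\ge A+1$ for some $\ell$.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

For each fixed $\eps$ we have determined, up to constant factors, the violation needed to reach $1-\eps$ times the optimal value of a fair ranking. It is $\Theta(\log\Delta)$ as an additive term on top of a factor $1\pm\eps$, and $\Theta(\log\Delta/\log\log\Delta)$ as a pure factor on the upper bounds. The abundance condition does not change either answer.

Several questions remain. Our algorithms solve a linear program and, unlike that of~\cite{CSV18}, do not run in linear time. We do not claim that their dependence on $\eps$ is optimal, and we do not know whether one ranking can meet the guarantees of both theorems. Part 5 of Theorem~\ref{thm:hard} uses values that are not Monge, so for Monge values it may be possible to reach $\OPT$ itself with the same violation.

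Finally, can the factors $1\pm\eps$ on the bounds in Theorem~\ref{thm:LU} be removed, leaving an additive error that depends only on $\Delta$ and the loss in value? This question resembles the prefix Beck--Fiala problem~\cite{BRS22}, and our methods do not answer it.

\end{document}
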